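\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\WTP}{\texttt{WTP}}
\newcommand{\offl}{\texttt{2SSM}}
\newcommand{\onl}{\texttt{O2SSM}}
\newcommand{\spara}[1]{\smallbreak\noindent\textbf{#1}}

\title{Optimal Ratios for Online Two-Stage Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
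\maketitle

\begin{abstract}
In Online Two-Stage Submodular Maximization (\onl), a learner repeatedly keeps $\ell$ out of $n$ elements, and then earns the best value that a newly revealed monotone submodular function takes on an independent subset of them. \citet{nikolaou2025} obtained sublinear $(1-1/e)^2$-regret for weighted threshold potentials, with a better ratio for uniform matroids. We determine the optimal polynomial-time ratios. They are $1-e^{-(1-1/e)}\approx0.4685$ for general matroids and $1-\E[(1-1/k)^{\min\{\Poi(k),k\}}]$ for uniform matroids of each rank $k$. Our algorithm attains them for all monotone submodular functions, with regret $O(\min\{\sqrt{\ell T\log n},\,\ell^2\log n\})$ over $T$ rounds. Neither ratio can be raised by a constant unless $\mathrm{NP}=\mathrm{RP}$, even for coverage functions. The same thresholds hold for the offline problem, where the best known ratio for general matroids was $\frac12(1-e^{-2})\approx0.4323$.
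\end{abstract}

\section{Introduction}

When many submodular objectives are optimized over one large catalog, it pays to shrink the catalog first. A recommender system, for instance, may cache $\ell$ items and serve each user a few items from the cache. \citet{balkanski2016} formalized this task as \emph{Two-Stage Submodular Maximization} (\offl). The input consists of monotone submodular functions $f_1,\dots,f_J$ on a ground set $V$ and, in the version of \citet{stan2017}, a matroid $\calM=(V,\calI)$. The problem is:
\begin{subequations}\label{eq:offline}
\begin{align}
\text{Maximize:}\quad&\bar F(S)=\frac1J\sum_{j=1}^J\ \max_{A\subseteq S,\ A\in\calI}f_j(A),\\
\text{subject to:}\quad&S\subseteq V,\ |S|\le\ell.
\end{align}
\end{subequations}

\citet{nikolaou2025} introduced the online version (\onl), in which the cache is chosen anew before each objective arrives. Their main theorem concerns Weighted Threshold Potential (\WTP) functions. It gives sublinear $\alpha$-regret with $\alpha=(1-1/e)^2$ for general matroids, and with $\alpha=(1-1/e)(1-e^{-k}k^k/k!)$ for uniform matroids of rank $k$. They ask for extensions to all monotone submodular functions and to weaker feedback. The best possible ratio has also been open, even offline. To our knowledge, the only hardness bound was the $1-1/e$ inherited from one-stage maximization \citep{feige1998}.

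We show that the optimal ratios for general matroids and for uniform matroids of rank $k$ are, respectively,
\begin{equation}\label{eq:ratios}
\alpha^\star=1-e^{-(1-1/e)}\qquad\text{and}\qquad
\alpha_k=1-\E\Big[(1-1/k)^{\min\{P,k\}}\Big],\quad P\sim\Poi(k),
\end{equation}
where $0^0=1$ throughout. Theorem~\ref{thm:main} attains these ratios online for arbitrary monotone submodular functions, with regret that stays bounded as the horizon grows. It also applies when each objective can be evaluated only on the cached items. Theorem~\ref{thm:hard} shows that exceeding either ratio by a constant is NP-hard, already offline and for coverage functions. Thus the \WTP{} class is no easier than the general case, and two stages are strictly harder to approximate than one.

Our algorithm assigns an experts algorithm to each of the $\ell$ cache slots. When an objective arrives, we pass over the slots once and build a second-stage solution. Each slot is credited with the increase it causes in a potential that changes along the pass. The lower bound is a reduction from Label Cover, and it explains the form of $\alpha^\star$. On a hard instance, a typical user finds a useful cached item in only a $1-1/e$ fraction of the parts of a partition matroid. These items overlap like random sets, so they cover a $1-e^{-(1-1/e)}$ fraction of what the user wants.

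\section{Related work}

\begin{table}[t]
\centering\small
\begin{tabular}{lllcc}
\toprule
\textbf{Reference}&\textbf{Setting}&\textbf{Objectives}&\textbf{Matroid}&\textbf{Uniform, rank $k$}\\
\midrule
\citet{balkanski2016}&Offline&Submodular&--&$1-1/e-o_k(1)$\\
\citet{stan2017}&Offline&Submodular&$0.4323$&$0.4323$\\
\citet{nikolaou2025}&Online, offline&\WTP&$0.3996$&$(1-1/e)(1-e^{-k}k^k/k!)$\\
\midrule
Theorem~\ref{thm:main}&Online, offline&Submodular&$\alpha^\star\approx0.4685$&$\alpha_k$\\
Theorem~\ref{thm:hard} (hardness)&Online, offline&Coverage&$\alpha^\star+\zeta$&$\alpha_k+\zeta$\\
\bottomrule
\end{tabular}
\caption{Ratios for \offl{} and \onl; $\zeta>0$ is any constant. For $k=1,2,3$, the ratio $\alpha_k$ is approximately $0.632$, $0.581$, $0.580$, against $0.400$, $0.461$, $0.490$ in \citet{nikolaou2025}.}
\label{tab:results}
\end{table}

\spara{Two-Stage Submodular Maximization.}
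Table~\ref{tab:results} lists the earlier guarantees. The Replacement Greedy algorithm of \citet{stan2017} adds one element at a time to $S$, and lets every objective swap that element into its own solution. \citet{fujii2018} made it online for dictionary selection, using the device of \citet{streeter2008} that replaces each greedy choice by an experts algorithm. We adopt this architecture, but not its rule of crediting a swap with the increase in the objective itself. \citet{nikolaou2025} take a different route, through a concave relaxation and pipage rounding.

\spara{Non-Oblivious Potentials.}
Guiding swaps by the values of random subsets of the current solution goes back to \citet{filmus2014}. For general matroids we use the multilinear extension at a scaled copy of the current solution, with a scale that grows over time. This potential drives the Poisson process of \citet{ganz2026} and its bandit version by \citet{wan2026}. \citet{buchbinder2026} use it for one function whose elements arrive in random order. We claim no novelty for the potential or for its exchange inequality (Lemma~\ref{lem:exchange}). Our contribution is to apply it to the two-stage problem and to prove that the resulting ratio is optimal there.

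For uniform matroids we keep one solution of each cardinality, an idea used for random-order streams by \citet{liu2021}. In one-stage bandit maximization, \citet{nikolaouterzi2026} combine different sample sizes with geometric weights related to ours. Like us, they exploit the small surplus in the ratio that a finite budget provides.

\spara{Hardness of Coverage Problems.}
Our reduction builds on the partition systems of \citet{feige1998}. Poisson-type thresholds for concave coverage problems were proved from Label Cover by \citet{dudycz2020} and \citet{barman2021}. Our gadget has two levels: one decides which cached elements are useful to an objective, and the other decides how the useful elements overlap. The passage from offline to online hardness is standard; see, e.g., \citet{roughgarden2018}.

\section{Technical Preliminary}

\spara{Submodular Functions and Matroids.}
Let $|V|=n\ge2$ and $1\le\ell\le n$. We write $A+v$ and $A-v$ for adding and removing an element, and $f(v\mid A)=f(A+v)-f(A)$. A function $f:2^V\to\mathbb R_+$ is monotone and submodular if $f(v\mid A)\ge f(v\mid B)\ge0$ whenever $A\subseteq B$. For all $A,O\subseteq V$, such a function satisfies
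\begin{equation}\label{eq:submod}
\sum_{v\in O}f(v\mid A)\ge f(O)-f(A).
\end{equation}
Functions are accessed through value oracles, and the matroid through an independence oracle. We use the exchange theorem of \citet{brualdi1969}: for any bases $A,O$ there is a bijection $\pi:O\setminus A\to A\setminus O$ such that every $A-\pi(v)+v$ is a base. For uniform matroids we assume rank $1\le k\le\ell$, since a larger rank can be lowered to $\ell$ without changing any reward.

\spara{Experts and Bandits.}
Suppose a learner picks $v_t\in V$ and earns $g_t(v_t)$, where $g_1,\dots,g_T\in[0,1]^V$ are fixed in advance. For every $\eta\in(0,1]$ there is an efficient learner with
\begin{equation}\label{eq:experts}
\max_{v\in V}\sum_tg_t(v)\le(1+\eta)\,\E\sum_tg_t(v_t)+\frac\Lambda\eta.
\end{equation}
Write $G^*$ for the left side and $\widehat G=\E\sum_tg_t(v_t)$. If the learner sees all of $g_t$, then Hedge \citep{freund1997} with rate $\eta$ satisfies $\eta G^*\le(e^\eta-1)\widehat G+\ln n$, which gives \eqref{eq:experts} with $\Lambda=\ln n$. If it sees only $g_t(v_t)$, then Exp3 with parameter $\gamma$ satisfies $G^*-\widehat G\le(e-1)\gamma G^*+(n\ln n)/\gamma$ \citep[Theorem~3.1]{auer2002}. Taking $\gamma=\eta/4$ gives \eqref{eq:experts} with $\Lambda=8n\ln n$.

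\spara{Weighted Threshold Potentials.}
A \WTP{} function has the form $f(A)=\sum_jc_j\min\{b_j,\sum_{v\in A}w_{jv}\}$ with nonnegative parameters. As in \citet{nikolaou2025}, $\mathcal F_{G,M}$ denotes those with at most $G$ terms and all parameters at most $M$. They are bounded by $GM^2$. Coverage functions are the case $b_j=1$, $w_{jv}\in\{0,1\}$.

\section{Online Two-Stage Submodular Maximization (O2SSM)}

An adversary fixes monotone submodular functions $f_1,\dots,f_T$ in advance. In round $t$, the learner chooses $S_t\subseteq V$ with $|S_t|\le\ell$, knowing only the past, and earns
\[
F_t(S_t)=\max\{f_t(A):A\subseteq S_t,\ A\in\calI\}.
\]
With $\OPT=\max_{|S|\le\ell}\sum_tF_t(S)$, its expected $\alpha$-regret is $\alpha\,\OPT-\E\sum_tF_t(S_t)$. We scale the functions so that $F_t(S)\le1$ whenever $|S|\le\ell$. We also assume $f_t(\emptyset)=0$, since adding a nonnegative constant to $f_t$ cannot increase the $\alpha$-regret for $\alpha\le1$.

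\spara{Feedback.}
Under \emph{full information}, the model of \citet{nikolaou2025}, the learner may query $f_t$ anywhere after choosing $S_t$. Under \emph{local feedback}, it may query $f_t$ only on independent subsets of $S_t$. In the recommender example, local feedback means that nothing is learned about items outside the cache.

\section{Our Algorithm}

\subsection{Description of the Algorithm}

Algorithm~\ref{alg:main} runs $\ell$ independent learners, one per slot. Their rewards come from a subroutine that we call a scan. Throughout, we set
\[
\epsilon=\frac1{100\,\ell},\qquad\text{and}\qquad\bar g(S)=\frac1\ell\sum_{v\in S}g(v)\quad\text{for }g\in[0,1]^V.
\]

\begin{definition}\label{def:scan}
A \emph{scan} is a possibly randomized procedure that receives $f$ and a list $v_1,\dots,v_\ell\in V$, with repetitions allowed. It returns an independent set $A\subseteq\{v_1,\dots,v_\ell\}$ and vectors $g_1,\dots,g_\ell\in[0,1]^V$, where $g_i$ depends on the list only through $v_1,\dots,v_{i-1}$. Let $F$ be the reward function of $f$. The scan is \emph{$\beta$-valid} if for every $f$ and every list there is a number $D\ge0$ such that
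\begin{align}
\sum_{i=1}^\ell\E\,g_i(v_i)+D&\le(1+\epsilon)\,\E f(A),\label{eq:V1}\\
\sum_{i=1}^\ell\E\,\bar g_i(S)+D&\ge\beta F(S)\qquad\text{for all $S\subseteq V$ with $|S|=\ell$.}\label{eq:V2}
\end{align}
\end{definition}

\begin{algorithm}[t]
\caption{Experts with a Scan}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Uses:} $\ell$ copies of Hedge (full information) or Exp3 (local feedback), tuned to $\eta$ as in \eqref{eq:experts}
\For{$t=1$ to $T$}
\State Draw $v_{t,i}$ from learner $i$, for $i=1,\dots,\ell$
\State Play $S_t=\{v_{t,1},\dots,v_{t,\ell}\}$
\State Scan $(f_t;v_{t,1},\dots,v_{t,\ell})$ with fresh coins to obtain $A_t$ and $g_{t,1},\dots,g_{t,\ell}$
\State Give learner $i$ the vector $g_{t,i}$ (full information) or the number $g_{t,i}(v_{t,i})$ (local feedback)
\EndFor
\end{algorithmic}
\end{algorithm}

\spara{The Swap Scan (general matroids).}
Let $A(p)$ be a random subset of $A$ that keeps each element independently with probability $p$, and put $h_A(p)=\E f(A(p))$. Let $q=1-1/(\ell-1)$, or $q=0$ if $\ell=1$. For $0\le i\le\ell$, define
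\[
p_i=q^{\ell-i},\qquad\omega_i=\prod_{j=i+1}^\ell\Big(1-\frac{p_j}\ell\Big),\qquad\Psi_i(A)=\omega_i\,h_A(p_i).
\]
Let $\calN(A,v)$ consist of the independent sets among $A$, $A+v$, and $A-a+v$ for $a\in A$. The scan starts from $A_0=\emptyset$. In step $i$, it estimates each $h_B(p_i)$ that it needs by the mean $\hat h_i(B)$ of $m=5000\,\ell^5$ fresh samples, using one estimate per set $B$. It defines
\[
g_i(v)=\omega_i\Big(\max_{B\in\calN(A_{i-1},v)}\hat h_i(B)-\hat h_i(A_{i-1})\Big),
\]
and lets $A_i$ be a maximizer for $v=v_i$. Finally, it returns a set of largest $f$-value in $\bigcup_i\calN(A_{i-1},v_i)$.

\spara{The Level Scan (uniform matroids of rank $k$).}
The state is a tuple $\bA=(A^0,\dots,A^k)$ with $|A^j|\le j$. The $j$-th set of the updated state $\bA\oplus v$ is a set of largest $f$-value among $A^j,A^0+v,\dots,A^{j-1}+v$. Let $\lambda=k/\ell$ and $\rho=1-1/k$. For $0\le i\le\ell$ and $1\le j\le k$, define
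\[
\omega_{i,j}=\rho^{k-j}\Pr[\Bin(\ell-i,\lambda)=k-j],\qquad\Psi_i(\bA)=\sum_{j=1}^k\omega_{i,j}f(A^j).
\]
The scan starts from the tuple $\bA_0$ of empty sets. In step $i$, it defines
\[
g_i(v)=\Psi_i(\bA_{i-1}\oplus v)-\Psi_i(\bA_{i-1})
\]
and moves to $\bA_i=\bA_{i-1}\oplus v_i$. It returns $A^k_\ell$. This scan is deterministic.

Both scans can compute their states, their output, and the numbers $g_i(v_i)$ from queries to independent subsets of $\{v_1,\dots,v_\ell\}$. Hence both can be run under local feedback. The other coordinates of $g_i$ then appear only in the analysis.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $\alpha_\calM=\alpha_k$ if $\calM$ is uniform of rank $k$, and $\alpha_\calM=\alpha^\star$ otherwise. Let $\Lambda=\ln n$ under full information and $\Lambda=8n\ln n$ under local feedback. For every sequence of monotone submodular functions, Algorithm~\ref{alg:main} with $\eta=\min\{1,\max\{\epsilon,\sqrt{\ell\Lambda/T}\}\}$ satisfies
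\[
\alpha_\calM\,\OPT-\E\sum_{t=1}^TF_t(S_t)\ \le\ \alpha_\calM\,\OPT-\E\sum_{t=1}^Tf_t(A_t)\ \le\ \min\Big\{2\sqrt{\ell\Lambda T},\ 100\,\ell^2\Lambda\Big\}.
\]
Each round takes a number of oracle calls and arithmetic operations that is polynomial in $n$.
\end{theorem}

The guarantee thus holds for second-stage solutions $A_t$ that the algorithm itself computes. On $\mathcal F_{G,M}$ with full information, rescaling gives regret $O(GM^2\sqrt{\ell T\log n})$, compared with $O(GM^2\ell\sqrt{nT})$ in \citet{nikolaou2025}. The ratio is also larger than theirs for every $k$. Indeed, $1-\rho^j\ge(1-\rho^k)j/k$ for $0\le j\le k$ by concavity, so
\[
\alpha_k\ge(1-\rho^k)\,\frac{\E\min\{P,k\}}k>\Big(1-\frac1e\Big)\Big(1-\frac{e^{-k}k^k}{k!}\Big).
\]

The proof has two parts: a valid scan yields a regret bound, and both of our scans are valid.

\spara{From Scans to Regret.}
The first lemma is proved in Appendix~\ref{app:reduction}.

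\begin{lemma}\label{lem:reduction}
If the scan is $\beta$-valid with $\beta\le1$, then for every $\eta\in(0,1]$,
\[
\E\sum_tf_t(A_t)\ge(\beta-\epsilon-\eta)\,\OPT-\frac{\ell\Lambda}\eta.
\]
\end{lemma}

\spara{Validity of the Scans.}
For finite $\ell$, each scan beats its limiting ratio by at least $2\epsilon$. This surplus pays for the sampling error, and it is why the regret stays bounded. The proofs are in Appendices~\ref{app:swap} and~\ref{app:level}.

\begin{lemma}\label{lem:swap}
For every matroid, the swap scan is $(\alpha^\star+2\epsilon)$-valid.
\end{lemma}

\begin{lemma}\label{lem:level}
For the uniform matroid of rank $k$, the level scan is $(\alpha_k+2\epsilon)$-valid.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Regret Guarantee.} The first inequality holds because $A_t$ is an independent subset of $S_t$. The three lemmas give, for every $\eta\in(0,1]$,
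\begin{equation}\label{eq:master}
\E\sum_tf_t(A_t)\ge(\alpha_\calM+\epsilon-\eta)\,\OPT-\frac{\ell\Lambda}\eta.
\end{equation}
If $T\le\ell\Lambda$, the theorem follows from $\OPT\le T$. Otherwise $\eta=\max\{\epsilon,\sqrt{\ell\Lambda/T}\}$, and \eqref{eq:master} bounds the regret by $(\eta-\epsilon)T+\ell\Lambda/\eta$. This is at most $2\sqrt{\ell\Lambda T}$, since $\eta-\epsilon\le\sqrt{\ell\Lambda/T}\le\eta$. Moreover, our $\eta$ minimizes this expression over $[\epsilon,1]$, and the value at $\epsilon$ is $100\,\ell^2\Lambda$.

\spara{Computational Complexity.} Per round, the level scan makes $O(nk\ell)$ queries and the swap scan makes $O(n\ell^2m)$. The weights, the learners' updates, and the remaining steps take polynomially many arithmetic operations.
\end{proof}

Appendix~\ref{app:offline} derives the offline counterpart.

\begin{corollary}\label{cor:offline}
There is a randomized polynomial-time algorithm for \offl{} with monotone submodular objectives whose output $S$ satisfies $\E\bar F(S)\ge\alpha_\calM\max_{|S'|\le\ell}\bar F(S')$.
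\end{corollary}

\section{Matching Hardness}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Fix $k\ge1$ and $\zeta>0$, and consider either
\begin{enumerate}
\item[(a)] uniform matroids of rank $k$, with $\gamma_k=\alpha_k$; or
\item[(b)] partition matroids with $k$ parts of capacity one, with $\gamma_k=1-\big(1-\frac{1-1/e}k\big)^k$.
\end{enumerate}
There is a constant $G$ such that, for \offl{} with $[0,1]$-valued coverage objectives in $\mathcal F_{G,1}$, it is NP-hard to distinguish instances of optimum $1$ from instances of optimum at most $\gamma_k+\zeta$.
\end{theorem}

In case (b), $\gamma_k\to\alpha^\star$ as $k\to\infty$. Both ratios of Theorem~\ref{thm:main} are therefore optimal, in the following sense.

\begin{corollary}\label{cor:hard}
Fix $\zeta,c>0$. Let $\alpha=\alpha_k$ for uniform matroids of a fixed rank $k$, or $\alpha=\alpha^\star$ for partition matroids. Unless $\mathrm{NP}=\mathrm{RP}$, no algorithm for \onl{} runs in time $\mathrm{poly}(n,G,T)$ and has expected $(\alpha+\zeta)$-regret at most $\mathrm{poly}(n,G)\,T^{1-c}$ on all sequences of $[0,1]$-valued coverage functions in $\mathcal F_{G,1}$.
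\end{corollary}

\spara{Label Cover.}
An instance consists of a biregular bipartite graph $(U,W,E)$, alphabets $\Sigma$ and $[R]$, and a map $\pi_{uw}:\Sigma\to[R]$ for each edge $uw$. A labeling assigns $\sigma_u\in\Sigma$ to each $u\in U$ and $r_w\in[R]$ to each $w\in W$. It satisfies $uw$ if $\pi_{uw}(\sigma_u)=r_w$. The value of the instance is the largest fraction of edges that a labeling satisfies. For every $\delta>0$, it is NP-hard to distinguish value $1$ from value at most $\delta$, even when the alphabet sizes and the degrees are constants depending only on $\delta$ \citep{arora1998,raz1998,feige1998}.

\spara{The Reduction.}
Let $V=U\times\Sigma\times[k]$ and $\ell=k|U|$. The last coordinate of an element is its \emph{color}. In case (b), the parts are the color classes.

We call the pairs $(r,c)\in[R]\times[k]$ \emph{cells}, with row $r$ and color $c$. A \emph{test} $\tau$ consists of a vertex $w\in W$ and, for each cell $(r,c)$, a neighbor $u_{r,c}$ of $w$. In this test, the element $(u,\sigma,c)$ \emph{occupies} the cell $(r,c)$ if $u=u_{r,c}$ and $\pi_{uw}(\sigma)=r$. Each element occupies at most one cell. An element that occupies $(r,c)$ covers
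\[
\{z\in[k]^R:z_r=c\},
\]
and an element that occupies no cell covers nothing. Let $f_\tau(A)$ be the fraction of $[k]^R$ covered by $A$. The instance has one objective $f_\tau$ per test. If $d$ is the degree in $W$, there are $|W|\,d^{Rk}$ tests, and each $f_\tau$ lies in $\mathcal F_{G,1}$ with $G=k^R$. The reduction thus takes polynomial time.

The following lemma is proved in Appendix~\ref{app:sound}.

\begin{lemma}\label{lem:sound}
If the Label Cover value is at most $\delta$, then $\bar F(S)\le\gamma_k+k(4k\delta)^{1/4}$ whenever $|S|\le\ell$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose a labeling satisfies all edges, and let $S=\{(u,\sigma_u,c):u\in U,\ c\in[k]\}$. In a test at $w$, every cell of row $r_w$ is occupied by an element of $S$. These $k$ elements have distinct colors and together cover $[k]^R$. Hence $\bar F(S)=1$ in both cases. For the other direction, choose $\delta$ with $k(4k\delta)^{1/4}\le\zeta$ and apply Lemma~\ref{lem:sound}.
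\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
By Theorem~\ref{thm:hard}, it is NP-hard to distinguish optimum $1$ from optimum at most $\alpha+\zeta/2$; for partition matroids, take $k$ to be a large constant. Given such an instance, run the online algorithm on $T$ objectives drawn independently and uniformly from it. Choose a polynomial $T$ that makes the regret bound at most $\zeta T/4$. Pick $t\in[T]$ uniformly, and accept if $\bar F(S_t)>\alpha+\zeta/2$. This can be checked in polynomial time because $k$ is constant.

If the optimum is at most $\alpha+\zeta/2$, we never accept. If it is $1$, then $\OPT=T$. Each played set is independent of the objective of its own round, so $\E\bar F(S_t)\ge\alpha+3\zeta/4$. As $\bar F\le1$, we accept with probability at least $\zeta/4$. Repeating the procedure places NP in RP.
\end{proof}

\section{Conclusion}

Unless $\mathrm{NP}=\mathrm{RP}$, the polynomial-time threshold of two-stage submodular maximization is $1-e^{-(1-1/e)}$ for general matroids and $\alpha_k$ for uniform matroids of rank $k$. It is the same online and offline, and the same for coverage functions as for all monotone submodular functions.

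\spara{Limitations and Future Directions.}
For the class of all matroids of one fixed rank $k\ge2$, we only locate the threshold between $\alpha^\star$ and $1-(1-(1-1/e)/k)^k$. Local feedback allows many queries per round, and we do not know the optimal ratio when only the number $F_t(S_t)$ is observed. The sample size of the swap scan is not optimized, and we report no experiments.

\appendix

\section{Proof of Lemma~\ref{lem:reduction}}\label{app:reduction}

Each $F_t$ is monotone, so some $S$ with $|S|=\ell$ attains $\OPT$. The list of round $t$ is independent of the scan's coins in that round. We may therefore condition on the list and apply \eqref{eq:V1} and \eqref{eq:V2}. Since $D\le(1+\eta)D$, they give, after averaging over the list,
\begin{equation}\label{eq:round}
\beta F_t(S)\le(1+\eta)(1+\epsilon)\,\E f_t(A_t)+\sum_{i=1}^\ell\E\big[\bar g_{t,i}(S)-(1+\eta)\,g_{t,i}(v_{t,i})\big].
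\end{equation}

Regard all coins as tossed in advance. The vector $g_{t,i}$ depends on the list only through $v_{t,1},\dots,v_{t,i-1}$. By induction on $i$, the whole sequence $(g_{t,i})_{t\le T}$ is determined by the coins of the scans and of learners $1,\dots,i-1$. Conditioned on those coins, learner $i$ faces a fixed sequence, so \eqref{eq:experts} applies. An average over $S$ is at most a maximum over $V$, and hence
\[
\sum_t\E\big[\bar g_{t,i}(S)-(1+\eta)\,g_{t,i}(v_{t,i})\big]\le\Lambda/\eta.
\]
Summing \eqref{eq:round} over $t$ yields
\[
\beta\,\OPT\le(1+\eta)(1+\epsilon)\,\E\sum_tf_t(A_t)+\ell\Lambda/\eta.
\]
The lemma follows from $1-\eta-\epsilon\le\frac1{(1+\eta)(1+\epsilon)}\le1$ and $\beta\le1$.\qed

\section{Proof of Lemma~\ref{lem:swap}}\label{app:swap}

Differentiating the polynomial $h_A$ gives
\[
h_A'(p)=\sum_{a\in A}\E f\big(a\mid(A-a)(p)\big).
\]
This is nonnegative by monotonicity and nonincreasing in $p$ by submodularity. So $h_A$ is nondecreasing and concave on $[0,1]$. We first prove the exchange inequality and a numerical estimate.

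\begin{lemma}\label{lem:exchange}
For independent sets $A$ and $O$, there are sets $B_v\in\calN(A,v)$, $v\in O$, such that for all $p\in[0,1]$,
\[
\sum_{v\in O}\big(h_{B_v}(p)-h_A(p)\big)\ge p\,\big(f(O)-h_A(p)-h_A'(p)\big).
\]
\end{lemma}

\begin{proof}
Extend $A$ and $O$ to bases and apply Brualdi's theorem, extending the bijection by the identity on their intersection. This gives an injection $\pi$ from $O$ into the base containing $A$, such that every $B_v=A-\pi(v)+v$ is independent. Here $B_v=A+v$ if $\pi(v)\notin A$, and $B_v=A$ if $v\in A$.

Put $\partial_a=\E f(a\mid(A-a)(p))$ for $a\in A$, and $\partial_a=0$ for $a\notin A$. Let $C=A-\pi(v)$, and note that $v\notin C$. Then $h_A(p)=h_C(p)+p\,\partial_{\pi(v)}$, and by submodularity
\[
h_{B_v}(p)=h_C(p)+p\,\E f(v\mid C(p))\ge h_C(p)+p\,\E f(v\mid A(p)).
\]
Subtract and sum over $v\in O$. By \eqref{eq:submod}, $\sum_v\E f(v\mid A(p))\ge f(O)-h_A(p)$. Since $\pi$ is injective, $\sum_v\partial_{\pi(v)}\le h_A'(p)$.
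\end{proof}

\begin{lemma}\label{lem:omega}
For every $\ell\ge1$, we have $1-\omega_0\ge\alpha^\star+\frac1{50\ell}$.
\end{lemma}

\begin{proof}
Let $a=1-1/e$, so that $1-\alpha^\star=e^{-a}>0.531$. For $\ell=1,2,3,4$, the value of $\omega_0$ is $0$, $\frac12$, $\frac{55}{108}$, $\frac{125}{243}$, and the claim holds.

Now let $\ell\ge5$ and $d=\ell-1$. We have $q^d\le e^{-1-1/(2d)}\le\frac1e\cdot\frac{2d}{2d+1}$. Since $d\ge4$,
\[
(d-1)q^d\le\frac1e\Big(d-\frac32+\frac3{2(2d+1)}\Big)\le\frac1e\Big(\ell-\frac73\Big).
\]
The mean $\bar p$ of $p_1,\dots,p_\ell$ therefore satisfies
\[
\bar p=\frac{d-(d-1)q^d}\ell\ge a-\frac{1-7/(3e)}\ell\ge a-\frac{0.1417}\ell\ge0.603.
\]
Using $-\ln(1-x)\ge x+x^2/2$ and $\sum_ip_i^2\ge\ell\bar p^2$, we get
\[
-\ln\omega_0\ge\bar p+\frac{\bar p^2}{2\ell}\ge a+\frac{0.1818-0.1417}\ell\ge a+\frac{0.04}\ell.
\]
Hence $e^{-a}-\omega_0\ge0.531\,(1-e^{-0.04/\ell})\ge0.531\cdot0.99\cdot0.04/\ell>\frac1{50\ell}$.
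\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
All queried sets are independent and have at most $\ell$ elements, so the estimates lie in $[0,1]$. As $A_{i-1}\in\calN(A_{i-1},v)$, it follows that $g_i\in[0,1]^V$. Set
\[
D=\sum_{i=1}^\ell\E\big[\Psi_i(A_{i-1})-\Psi_{i-1}(A_{i-1})\big].
\]
Both $\omega_i$ and $p_i$ are nondecreasing in $i$, so $D\ge0$. Write $A^{\rm out}$ for the returned set.

\spara{Proof of \eqref{eq:V1}.}
Condition on $A_{i-1}$. The family $\calN(A_{i-1},v_i)$ has at most $\ell+1$ members; let $Z_i$ be their largest $f$-value. For each member $B$, the estimate $\hat h_i(B)$ is unbiased and has variance at most $Z_i^2/(4m)$. Bounding a maximum by the root of a sum of squares, we get
\[
\E\max_{B\in\calN(A_{i-1},v_i)}\big|\hat h_i(B)-h_B(p_i)\big|\le Z_i\sqrt{\frac{\ell+1}{4m}}\le\frac\epsilon\ell Z_i.
\]
Now $g_i(v_i)=\omega_i(\hat h_i(A_i)-\hat h_i(A_{i-1}))$, $\omega_i\le1$, and $Z_i\le f(A^{\rm out})$. Removing the conditioning gives
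\[
\E g_i(v_i)\le\E\big[\Psi_i(A_i)-\Psi_i(A_{i-1})\big]+\frac\epsilon\ell\,\E f(A^{\rm out}).
\]
Sum over $i$ and add $D$. The potentials telescope to $\Psi_\ell(A_\ell)-\Psi_0(\emptyset)=f(A_\ell)\le f(A^{\rm out})$, which proves \eqref{eq:V1}.

\spara{Proof of \eqref{eq:V2}.}
Let $|S|=\ell$, and let $O\subseteq S$ be independent with $f(O)=F(S)$. Condition on $A_{i-1}=A$, and write $h=h_A$ and $p=p_i$. We have $g_i\ge0$, and $g_i(v)\ge\omega_i(\hat h_i(B_v)-\hat h_i(A))$ for $v\in O$. The sets $B_v$ of Lemma~\ref{lem:exchange} do not depend on the samples of step $i$. By unbiasedness,
\[
\E[\bar g_i(S)\mid A_{i-1}=A]+\Psi_i(A)\ge\omega_i\Big[\Big(1-\frac p\ell\Big)h(p)-\frac p\ell h'(p)\Big]+\frac{\omega_ip}\ell F(S).
\]
For $\ell\ge2$ we have $p_{i-1}=p-\frac p{\ell-1}$, so concavity gives $h(p_{i-1})\le h(p)-\frac p{\ell-1}h'(p)$. Multiply by $1-p/\ell$, and use $1-p/\ell\ge(\ell-1)/\ell$ and $h'\ge0$:
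\[
\Big(1-\frac p\ell\Big)h(p_{i-1})\le\Big(1-\frac p\ell\Big)h(p)-\frac p\ell h'(p).
\]
For $\ell=1$ this is trivial, because $A=\emptyset$. Since $\omega_{i-1}=\omega_i(1-p/\ell)$, we conclude that
\[
\E[\bar g_i(S)\mid A_{i-1}=A]+\Psi_i(A)-\Psi_{i-1}(A)\ge(\omega_i-\omega_{i-1})F(S).
\]
Taking expectations and summing over $i$ gives $\sum_i\E\bar g_i(S)+D\ge(1-\omega_0)F(S)$. Lemma~\ref{lem:omega} completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:level}}\label{app:level}

Let $N\sim\Bin(\ell,\lambda)$, $P\sim\Poi(k)$, and $\psi(j)=\rho^{\min\{j,k\}}$, so that $\alpha_k=1-\E\psi(P)$.

\begin{lemma}\label{lem:binomial}
$1-\E\psi(N)\ge\alpha_k+\frac1{15\ell}$.
\end{lemma}

\begin{proof}
If $\phi$ is convex on the nonnegative integers, then $\phi(j)\ge\phi(0)+j(\phi(1)-\phi(0))$, with equality for $j\in\{0,1\}$. So replacing a Bernoulli summand by an independent Poisson variable of the same mean cannot decrease the expectation of a convex function of the sum. After $\ell$ replacements, $\E\phi(N)\le\E\phi(P)$.

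The function $\psi$ is convex, and its second difference at $k$ equals $c=\rho^{k-1}/k\ge1/(ek)$. Thus $\psi(j)-c\,(k-j)^+$ is still convex, and
\begin{equation}\label{eq:gap}
\E\psi(P)-\E\psi(N)\ge\frac1{ek}\big(\E(k-P)^+-\E(k-N)^+\big).
\end{equation}
Write $P_j=\Pr[P=j]$ and $N_j=\Pr[N=j]$. For $j<k$,
\[
(k-j)P_j=(j+1)P_{j+1}-jP_j,\qquad(k-j)N_j=(1-\lambda)\big((j+1)N_{j+1}-jN_j\big).
\]
Summing gives $\E(k-P)^+=kP_k$ and $\E(k-N)^+=k(1-\lambda)N_k$.

The Stirling ratio $s(j)=j!\,e^j/j^{j+1/2}$ is decreasing, with $s(1)=e$. Hence $kP_k=\sqrt k/s(k)\ge1/e$, and for $k<\ell$,
\[
\frac{N_k}{P_k}=\frac{s(\ell)}{s(\ell-k)}\,(1-\lambda)^{-1/2}\le(1-\lambda)^{-1/2}.
\]
It follows that $\E(k-N)^+\le\sqrt{1-\lambda}\,kP_k\le(1-\lambda/2)\,kP_k$, which also holds for $k=\ell$. The right side of \eqref{eq:gap} is therefore at least $\frac1{ek}\cdot\frac\lambda2\cdot\frac1e=\frac1{2e^2\ell}\ge\frac1{15\ell}$.
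\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
An update never decreases any $f(A^j)$, and $\sum_j\omega_{i,j}\le1$. So $g_i\in[0,1]^V$. Updates also preserve the order $0=f(A^0)\le f(A^1)\le\dots\le f(A^k)$.

With $\omega_{i,k+1}=0$, the weights satisfy $\omega_{i-1,j}=(1-\lambda)\omega_{i,j}+\lambda\rho\,\omega_{i,j+1}$. Hence, for every state reached by the scan,
\begin{equation}\label{eq:back}
\Psi_{i-1}(\bA)=\sum_{j=1}^k\omega_{i,j}\big[(1-\lambda)f(A^j)+\lambda\rho f(A^{j-1})\big]\le\Psi_i(\bA).
\end{equation}
So $D=\sum_i[\Psi_i(\bA_{i-1})-\Psi_{i-1}(\bA_{i-1})]$ is nonnegative. Telescoping gives
\[
\sum_ig_i(v_i)+D=\Psi_\ell(\bA_\ell)=f(A_\ell^k),
\]
which proves \eqref{eq:V1}.

Let $|S|=\ell$. By monotonicity, there is $O\subseteq S$ with $|O|=k$ and $f(O)=F(S)$. Fix $\bA=\bA_{i-1}$ and $j\ge1$. Bound the value of $(\bA\oplus v)^j$ from below by $f(A^{j-1}+v)$ for $v\in O$, and by $f(A^j)$ for $v\in S\setminus O$. By \eqref{eq:submod},
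\[
\frac1\ell\sum_{v\in S}f\big((\bA\oplus v)^j\big)\ge(1-\lambda)f(A^j)+\frac{k-1}\ell f(A^{j-1})+\frac1\ell F(S).
\]
Multiply by $\omega_{i,j}$ and sum over $j$. Since $(k-1)/\ell=\lambda\rho$, Eq.~\eqref{eq:back} gives
\[
\bar g_i(S)+\Psi_i(\bA_{i-1})-\Psi_{i-1}(\bA_{i-1})\ge\frac{F(S)}\ell\sum_j\omega_{i,j}.
\]
Summing over $i$ proves \eqref{eq:V2} with
\[
\beta=\frac1k\sum_{r=0}^{k-1}\rho^r\sum_{s=0}^{\ell-1}\lambda\Pr[\Bin(s,\lambda)=r]
=\frac1k\sum_{r=0}^{k-1}\rho^r\Pr[N>r]=1-\E\psi(N).
\]
The middle equality splits the event $N>r$ according to the time of the $(r+1)$-st success. By Lemma~\ref{lem:binomial}, $\beta\ge\alpha_k+2\epsilon$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sound}}\label{app:sound}

Fix $S$ with $|S|\le k|U|$. Let $S_u$ be the set of its elements with first coordinate $u$, and let $L_u\subseteq\Sigma$ be the set of labels appearing in $S_u$. A uniform test is drawn by choosing $w$ uniformly and then choosing the neighbors $u_{r,c}$ independently and uniformly. Given $w$, the cells are therefore occupied by $S$ \emph{independently}. Let $q_w(r,c)$ be the probability that $(r,c)$ is occupied, and put
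\[
x_w(c)=\sum_rq_w(r,c),\qquad y_w=\sum_cx_w(c),\qquad\mu_w=\max_{r,c}q_w(r,c).
\]
Each element of $S_u$ can occupy only one cell at $w$. So $y_w$ is at most the mean of $|S_u|$ over the neighbors $u$ of $w$. By biregularity,
\begin{equation}\label{eq:mass}
\E_w\,y_w\le|S|/|U|\le k.
\end{equation}

\spara{Every cell is rarely occupied.}
Label each $w$ with the row $r_w$ of a cell attaining $\mu_w$. Label each $u$ with a uniform member of $L_u$, or arbitrarily if $L_u=\emptyset$. At least an $\E_w\mu_w$ fraction of the edges have $r_w\in\pi_{uw}(L_u)$. For any $b>0$, Markov's inequality shows that at most a $k/b$ fraction of the edges have $|L_u|>b$. The labeling thus satisfies, in expectation, at least an $(\E_w\mu_w-k/b)/b$ fraction of the edges. This fraction is at most $\delta$. Taking $b=\sqrt{k/\delta}$ gives
\begin{equation}\label{eq:mu}
\E_w\,\mu_w\le2\sqrt{k\delta}.
\end{equation}

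\spara{Poisson approximation.}
Fix $w$, and let $X_c$ count the occupied cells of color $c$. Suppose no row has two occupied cells. Then any $j$ occupied cells constrain $j$ different coordinates of $z$, so they cover exactly a $1-\rho^j$ fraction of $[k]^R$. In that event $F_\tau(S)=1-\rho^{K(X)}$, where
\[
K(X)=\min\Big\{k,\sum_cX_c\Big\}\ \text{ in case (a)},\qquad K(X)=|\{c:X_c\ge1\}|\ \text{ in case (b)}.
\]
The probability that some row has two occupied cells is at most
\[
\sum_r\sum_{c<c'}q_w(r,c)\,q_w(r,c')\le(k-1)\mu_wy_w.
\]
A Bernoulli variable of mean $q$ can be coupled with a $\Poi(q)$ variable so that they differ with probability at most $q^2$. Doing so independently in each cell, we can make $(X_c)_c$ agree with independent variables $Y_c\sim\Poi(x_w(c))$, except with probability at most $\mu_wy_w$.

For $x\in\mathbb R_+^k$, define $\Gamma(x)=1-\E\rho^{K(Y)}$ with independent $Y_c\sim\Poi(x(c))$. Since all values lie in $[0,1]$,
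\begin{equation}\label{eq:poisson}
\E[F_\tau(S)\mid w]\le\Gamma(x_w)+\min\{1,k\mu_wy_w\}\le\Gamma(x_w)+\sqrt{k\mu_wy_w}.
\end{equation}

\spara{Averaging over $w$.}
The function $\Gamma$ is symmetric and nondecreasing. It is also concave. In case (a), $\Gamma(x)=1-\E\psi(\Poi(y))$, where $y=\sum_cx(c)$ and $\psi(j)=\rho^{\min\{j,k\}}$. With $Y\sim\Poi(y)$, the second derivative of $\E\psi(Y)$ in $y$ is $\E[\psi(Y+2)-2\psi(Y+1)+\psi(Y)]\ge0$. In case (b),
\[
1-\Gamma(x)=\prod_{c=1}^k\Big(\rho+\frac{e^{-x(c)}}k\Big)
\]
expands into a nonnegative combination of exponentials of linear functions, so it is convex.

Concavity, symmetry, monotonicity, and \eqref{eq:mass} now give $\E_w\Gamma(x_w)\le\Gamma(1,\dots,1)=\gamma_k$. By Cauchy--Schwarz, \eqref{eq:mass}, and \eqref{eq:mu},
\[
\E_w\sqrt{k\mu_wy_w}\le\sqrt{k\cdot2\sqrt{k\delta}\cdot k}=k(4k\delta)^{1/4}.
\]
Averaging \eqref{eq:poisson} over $w$ proves the lemma.\qed

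\section{The Offline \offl{} Problem}\label{app:offline}

\begin{proof}[Proof of Corollary~\ref{cor:offline}]
As before, assume $f_j(\emptyset)=0$ for all $j$. Let $b$ be the largest value of any $f_j$ on an independent singleton. If $b=0$, every set is optimal. Otherwise, divide all objectives by $\ell b$. By submodularity, all rewards are then at most $1$, and the optimum $\bar F^*$ of \eqref{eq:offline} is at least $1/(J\ell)$.

Run Algorithm~\ref{alg:main} with full information and $\eta=\epsilon/2$ on $T=\lceil4J\ell^2\Lambda/\epsilon^2\rceil$ objectives, drawn independently and uniformly from $f_1,\dots,f_J$. Output $S_t$ for a uniform $t\in[T]$. Each played set is independent of the objective of its own round, and $\E\,\OPT\ge T\bar F^*$. Applying \eqref{eq:master} conditionally on the drawn sequence gives
\[
\E\bar F(S_t)\ge\Big(\alpha_\calM+\frac\epsilon2\Big)\bar F^*-\frac{2\ell\Lambda}{\epsilon T}
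\ge\Big(\alpha_\calM+\frac\epsilon2\Big)\bar F^*-\frac\epsilon{2J\ell}\ge\alpha_\calM\bar F^*.\qedhere
\]
\end{proof}

\end{document}
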